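\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
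\newtheorem{remark}[theorem]{Remark}

\title[Sections on nested Hilbert schemes]{An elementary computation of sections on nested Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Cavey, Gorsky, Oblomkov and Turner on sections of line bundles on the nested Hilbert scheme of the plane, their trailing terms, and their Newton-Okounkov bodies. We compare products of determinants with polynomials having prescribed orders of vanishing. The proof uses neither Haiman's theorem on powers of the diagonal ideal nor a birational model.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compute by elementary means the sections of line bundles on the nested Hilbert scheme of points on $\C^2$.

Let $\Hilb^n(\C^2)$ be the Hilbert scheme of ideals $\CI\subset\C[x,y]$ of colength $n\ge1$, and let $\CO(1)$ be the determinant of the tautological bundle with fiber $\C[x,y]/\CI$. The group $S_n$ acts on $R=\C[x_1,y_1,\dots,x_n,y_n]$ by permuting the points $p_i=(x_i,y_i)$. The \emph{$\sgn(r)$-component} of an invariant subspace consists of its symmetric elements if $r$ is even, and of its alternating elements if $r$ is odd. By the work of Haiman \cite{Hqt,H}, the sections of $\CO(r)$ form the $\sgn(r)$-component of $J^r$, where
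\[
J=\bigcap_{i<j}(x_i-x_j,y_i-y_j).
\]
Their trailing terms were determined by Cavey \cite{C}.

The nested Hilbert scheme $\Hilb^{n,n+1}(\C^2)$ parametrizes pairs $\CJ\subset\CI$ of ideals of colengths $n+1$ and $n$. Write $\CO(m,k)$ for the line bundle with fiber
\[
(\det\C[x,y]/\CI)^{\otimes m}\otimes(\det\C[x,y]/\CJ)^{\otimes k}.
\]
We adjoin to $R$ the coordinates $x,y$ of the support of $\CI/\CJ$, regard $J$ as an ideal of $R[x,y]$, and put $I=\bigcap_i(x_i-x,y_i-y)$. All four statements below are due to Cavey, Gorsky, Oblomkov and Turner \cite{CGOT}. Our contribution is their proof.

\begin{theorem}[{\cite[Theorem 1.1]{CGOT}}]\label{thm:sections}
For $m,k\ge0$, the space $H^0(\Hilb^{n,n+1}(\C^2),\CO(m,k))$ is the $\sgn(m+k)$-component of $J^{m+k}\cap I^k\subseteq R[x,y]$.
\end{theorem}

Next, we turn to trailing terms. For $0\ne g\in R[x,y]$, let $\nu(g)$ be the lexicographically smallest vector $(a,b,a_1,\dots,a_n,b_1,\dots,b_n)$ such that $x^ay^b\prod_i x_i^{a_i}y_i^{b_i}$ occurs in $g$. Put $u_+=\max\{u,0\}$. For $r,k\ge0$, let $\CP(r,k)\subset\Z^{2n}$ be the set of $(\ba,\bb)=(a_1,\dots,a_n,b_1,\dots,b_n)$ satisfying
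\begin{enumerate}
\item[(P1)] $0\le a_1\le\dots\le a_n$;
\item[(P2)] $b_{j+1}\ge b_j+r$ whenever $a_j=a_{j+1}$;
\item[(P3)] $b_j\ge d_j^{r,k}(\ba):=(k-a_j)_++\sum_{i<j}(r+a_i-a_j)_+$ for all $j$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.4]{CGOT}}]\label{thm:trailing}
For $m,k\ge0$, the values of $\nu$ on the nonzero sections of $\CO(m,k)$ form the set $\Z_{\ge0}^2\times\CP(m+k,k)$.
\end{theorem}

Give $x,x_i$ degree $q$ and $y,y_i$ degree $t$. Let $\Delta(r,k)\subset\R^{2n}$ be the polyhedron defined by (P1) and (P3).

\begin{corollary}[{\cite[Corollary 1.5, Theorem 1.6]{CGOT}}]\label{cor:NO}
For $m,k\ge0$, the space of sections of $\CO(m,k)$ has Hilbert series
\[
\frac1{(1-q)(1-t)}\sum_{(\ba,\bb)\in\CP(m+k,k)}q^{a_1+\dots+a_n}t^{b_1+\dots+b_n},
\]
and the Newton-Okounkov body of $\CO(m,k)$ with respect to $\nu$ is $\R^2_{\ge0}\times\Delta(m+k,k)$.
\end{corollary}

To prove these results, we fix the extra point at the origin and consider the space $W_{r,k}$ of polynomials in the $\sgn(r)$-component of $R$ that vanish to order at least $r$ along each $p_i=p_j$ and at least $k$ along each $p_j=0$. A count of trailing terms shows that $W_{r,k}$ is spanned by products of determinants (Theorem \ref{thm:W}). For $r=m+k$ these products are visibly sections of $\CO(m,k)$, and they have no common zero. Along any line, therefore, an arbitrary section vanishes to at least the order of one of the products, so it lies in $W_{r,k}$ as well (Proposition \ref{prop:lines}).

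The original proof goes through the Hilbert scheme of the blowup $\Bl_0\C^2$. We do not need this space, but we can recover its sections by the same argument. Let $E$ be the exceptional curve. For a line bundle $L$ on $\Bl_0\C^2$, let $L_n$ be the pullback to the Hilbert scheme of the bundle $L^{\boxtimes n}/S_n$ on the symmetric power. Let $A^r$ be the span of the products of $r$ alternating polynomials if $r>0$, and the $\sgn(r)$-component of $R$ if $r\le0$. Let $X\subset\Hilb^{n,n+1}(\C^2)$ be the locus where $\CI/\CJ$ is supported at $0$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{CGOT}}]\label{thm:blowup}
For all $m,k\in\Z$, both
\[
H^0(X,\CO(m,k))\quad\text{and}\quad H^0\left(\Hilb^n(\Bl_0\C^2),\CO(m+k)\otimes\CO(-kE)_n\right)
\]
equal the space of $f\in A^{m+k}$ all of whose monomials $\prod_i x_i^{a_i}y_i^{b_i}$ satisfy $a_i+b_i\ge k$ for every $i$.
\end{theorem}

Here the sign of $E$ follows \cite{CGOT2}; the same twist is denoted $\CO(kE)_n$ in \cite{CGOT}.

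The proofs in \cite{CGOT} use Haiman's equality $J^r=\bigcap_{i<j}(x_i-x_j,y_i-y_j)^r$, which rests on the polygraph theorem \cite{H}. They also use an isomorphism in codimension one between $X$ and $\Hilb^n(\Bl_0\C^2)$, a description of sections for toric surfaces, and the trailing term results of \cite{C}. The sequel \cite{CGOT2} makes the combinatorics explicit, and quotes \cite{CGOT} for the sections and their trailing terms. None of these results is assumed here. From the theory of Hilbert schemes, Theorems \ref{thm:sections} and \ref{thm:trailing} need only that $\Hilb^{n,n+1}(\C^2)$ is reduced and irreducible and that the Hilbert-Chow morphism is proper.

Several ideas come from this earlier work. The realization of determinants as sections is Haiman's \cite{Hqt}. Trapping the sections between two spaces with the same trailing terms is Cavey's strategy \cite{C}; there the upper inclusion comes from Haiman's equality, which Proposition \ref{prop:lines} replaces. Lemma \ref{lem:upper} is a version of \cite[Lemma 3.4, Proposition 3.5]{C}, proved here in one step without induction. The decomposition in Lemma \ref{lem:lower} is the division with remainder of Gorsky, Kivinen and Oblomkov \cite[Section 6]{GKO}, as developed in \cite[Section 3.1]{CGOT2}. We replace its case analysis, and the separate treatment of $k$, by the single identity \eqref{eq:hermite}.

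\section{Sections as Polynomials}

\subsection{Nested Hilbert schemes}\label{sec:setup}

We use two standard facts. The scheme $\Hilb^{n,n+1}(\C^2)$ is smooth and irreducible (\cite{Cheah}, see \cite[Proposition 3.5.2]{H}). For a smooth irreducible quasi-projective surface, the Hilbert scheme of $n$ points is smooth and irreducible, and the Hilbert-Chow morphism to the symmetric power is proper \cite{F}.

Translation gives an isomorphism
\begin{equation}\label{eq:translate}
\C^2\times X\simeq\Hilb^{n,n+1}(\C^2),
\end{equation}
under which the tautological bundles are pulled back from $X$. In particular, $X$ is reduced and irreducible. It is closed in $\Hilb^n(\C^2)\times\Hilb^{n+1}(\C^2)$, and the cycle of $\CJ$ is the cycle of $\CI$ plus $[0]$. Hence the map $X\to\Sym^n\C^2$ taking the cycle of $\CI$ is proper. It will be convenient to write
\[
\CL_{r,k}=\CO(r-k,k)|_X.
\]

Let $F\subset(\C^2)^n$ be the set of tuples of distinct nonzero points, and define
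\[
\rho:F\to X,\qquad (p_1,\dots,p_n)\mapsto\bigl(\{p_1,\dots,p_n\}\subset\{0,p_1,\dots,p_n\}\bigr).
\]
Its image is the dense open set where $\CJ$ is radical. Evaluation at the ordered points trivializes the pullbacks of both tautological bundles, and thus trivializes $\rho^*\CL_{r,k}$. A permutation of the $p_i$ changes this trivialization by the $r$-th power of its sign. The complement of $F$ has codimension two, so regular functions on $F$ are polynomials. We obtain injections
\begin{equation}\label{eq:embed}
H^0(X,\CL_{r,k})\hookrightarrow\text{the $\sgn(r)$-component of }R,
\end{equation}
compatible with products and with the grading. From now on we identify sections with polynomials.

\subsection{Orders of vanishing}

Put $\fp_{ij}=(x_i-x_j,y_i-y_j)$ and $\fp_j=(x_j,y_j)$. A nonpositive power of an ideal means the whole ring.

\begin{definition}
For $r,k\in\Z$, let $W_{r,k}$ be the $\sgn(r)$-component of
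$\bigcap_{i<j}\fp_{ij}^r\cap\bigcap_j\fp_j^k\subseteq R$.
\end{definition}

Clearly $W_{r,k}W_{r',k'}\subseteq W_{r+r',k+k'}$, where a product of spaces means the span of the products of their elements. For an $n$-element set $S=\{(a_1,b_1),\dots,(a_n,b_n)\}\subset\Z^2_{\ge0}$, listed in increasing lexicographic order, put $\Delta_S=\det(x_i^{a_j}y_i^{b_j})$. These determinants form a basis of the alternating polynomials, vanish when $p_i=p_j$, and have no monomials in common. So $W_{1,l}$ is spanned by the $\Delta_S$ such that $a+b\ge l$ for all $(a,b)\in S$.

We say that $W_{r,k}$ \emph{generates} $\CL_{r,k}$ if its elements are sections of $\CL_{r,k}$ and these sections have no common zero.

\begin{lemma}\label{lem:det}
The spaces $W_{0,0}$, $W_{1,0}$ and $W_{1,1}$ generate $\CL_{0,0}$, $\CL_{1,0}$ and $\CL_{1,1}$, respectively.
\end{lemma}

\begin{proof}
The space $W_{0,0}$ consists of the functions on $\Sym^n\C^2$ and contains $1$. Let $h_1,\dots,h_n\in\C[x,y]$ be the monomials with exponents in $S$. The section $h_1\wedge\dots\wedge h_n$ of $\CL_{1,0}=\CO(1,0)$ is the polynomial $\Delta_S$. If $(0,0)\notin S$, then all $h_j$ vanish at $0$, so the section $1\wedge h_1\wedge\dots\wedge h_n$ of $\CL_{1,1}=\CO(0,1)$ is also $\Delta_S$. There are no common zeros, because every $\C[x,y]/\CI$ has a monomial basis and every $\C[x,y]/\CJ$ has a monomial basis containing $1$.
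\end{proof}

The next argument is modeled on the valuative criterion for integral dependence.

\begin{proposition}\label{prop:lines}
If $W_{r,k}$ generates $\CL_{r,k}$, then $H^0(X,\CL_{r,k})=W_{r,k}$.
\end{proposition}

\begin{proof}
Let $f$ be a section. Fix $P\in(\C^2)^n$ with $p_i=p_j$, and let $\gamma(z)=P+zv$ be a line with $P+v\in F$. Since $X$ is proper over $\Sym^n\C^2$, the rational map $\rho\circ\gamma$ extends to a morphism $\widetilde\gamma:\C\to X$. Choose $g\in W_{r,k}$ that is nonzero, as a section, at $\widetilde\gamma(0)$. Then $f/g$ is a regular function near this point of $X$, so $f(\gamma(z))/g(\gamma(z))$ is regular at $z=0$. As $g\in\fp_{ij}^r$, it follows that $f(\gamma(z))$ vanishes to order at least $r$ at $z=0$.

This holds for a dense set of $v$, so $f$ has multiplicity at least $r$ at $P$. Since $P$ is an arbitrary point of the linear subspace $p_i=p_j$, we get $f\in\fp_{ij}^r$. Taking $P$ with $p_j=0$ gives $f\in\fp_j^k$ in the same way. By \eqref{eq:embed}, $f\in W_{r,k}$.
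\end{proof}

\section{Trailing Terms}

In this section we work only with polynomials. For $0\ne f\in R$, we write $\nu(f)\in\Z^{2n}$ for its lexicographically smallest exponent $(\ba,\bb)$. Note that $\nu(fg)=\nu(f)+\nu(g)$. For a fixed $r>0$, put
\[
[u]_s=\left\lfloor\frac{u+s}{r}\right\rfloor\qquad(u\in\Z,\ 0\le s<r).
\]

\begin{theorem}\label{thm:W}
Let $r,k\ge0$. Then $\nu(W_{r,k}\setminus0)=\CP(r,k)$. If $r>0$, then
\begin{equation}\label{eq:product}
W_{r,k}=W_{1,[k]_0}W_{1,[k]_1}\cdots W_{1,[k]_{r-1}}.
\end{equation}
\end{theorem}

The proof follows two lemmas, one for each inclusion. Both use a simple reformulation of (P1)--(P3). Call $(\ba,\bc)\in\Z_{\ge0}^{2n}$ \emph{sorted} if $(a_1,c_1)\le\dots\le(a_n,c_n)$ lexicographically. Write $\bd^{r,k}(\ba)$ for the vector with entries $d_j^{r,k}(\ba)$. If $a_j=a_{j+1}$, then $d_{j+1}^{r,k}(\ba)=d_j^{r,k}(\ba)+r$. Therefore
\begin{equation}\label{eq:sorted}
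\CP(r,k)=\left\{\bigl(\ba,\bc+\bd^{r,k}(\ba)\bigr):(\ba,\bc)\text{ is sorted}\right\}.
\end{equation}

\subsection{Divisibility}

\begin{lemma}\label{lem:upper}
If $r,k\ge0$ and $0\ne f\in W_{r,k}$, then $\nu(f)\in\CP(r,k)$.
\end{lemma}

\begin{proof}
Write $f=\sum_\alpha x_1^{\alpha_1}\cdots x_n^{\alpha_n}g_\alpha(y_1,\dots,y_n)$, and let $\ba$ be the lexicographically smallest $\alpha$ with $g_\alpha\ne0$. The set of $\alpha$ with $g_\alpha\ne0$ is $S_n$-invariant, so $a_1\le\dots\le a_n$. We claim that $g_\ba$ is divisible by
\[
D=\prod_j y_j^{(k-a_j)_+}\prod_{i<j}(y_j-y_i)^{(r+a_i-a_j)_+}.
\]
The factors are pairwise coprime, and those in the first product divide $g_\ba$ because $f\in\fp_j^k$.

Fix $i<j$ and put $\delta=a_j-a_i$. Let $f'$ be the part of $f$ with $\alpha$ on the line $\ba+\Z(e_i-e_j)$, where $e_1,\dots,e_n$ is the standard basis of $\Z^n$. The ideal $\fp_{ij}^r$ is homogeneous for the grading by $\alpha$ modulo $e_i-e_j$, so $f'\in\fp_{ij}^r$. If $\alpha=\ba+u(e_i-e_j)$ occurs in $f$, then $u\ge0$ by the minimality of $\ba$. The transposition $(i\,j)$ replaces $u$ by $\delta-u$, so also $u\le\delta$. Setting $x_j=z$ and all other $x_l=1$ therefore turns $f'$ into $z^{a_i}Q$, where
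\[
Q=g_\ba z^\delta+(\text{lower powers of }z).
\]
Now $z^{a_i}Q$ lies in $(z-1,y_j-y_i)^r$, and $z$ is invertible modulo this ideal, so $Q$ lies in it too. In the expansion of $Q$ in powers of $z-1$, the coefficient of $(z-1)^\delta$ is $g_\ba$. Hence $(y_j-y_i)^{(r-\delta)_+}$ divides $g_\ba$, which proves the claim.

Write $g_\ba=Dh$, and let $\bc$ be the smallest exponent of $h$. For $i<j$ the trailing term of $y_j-y_i$ is $y_j$, so $\nu(f)=(\ba,\bc+\bd^{r,k}(\ba))$. If $a_j=a_{j+1}$, then exchanging $y_j$ and $y_{j+1}$ multiplies both $g_\ba$ and $D$ by $(-1)^r$. It thus fixes $h$, and so $c_j\le c_{j+1}$. We conclude by \eqref{eq:sorted}.
\end{proof}

\subsection{Products of determinants}

\begin{lemma}\label{lem:lower}
For $r>0$ and $k\ge0$, every point of $\CP(r,k)$ is a sum $\sum_{s=0}^{r-1}(\ba^{(s)},\bb^{(s)})$ with $(\ba^{(s)},\bb^{(s)})\in\CP(1,[k]_s)$.
\end{lemma}

\begin{proof}
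We have Hermite's identity $\sum_s[u]_s=u$, and each $[u]_s$ is nondecreasing in $u$. Hence, for all integers $u,v$,
\begin{equation}\label{eq:hermite}
(u-v)_+=\sum_{s=0}^{r-1}\bigl([u]_s-[v]_s\bigr)_+.
\end{equation}
Write the given point as $(\ba,\bc+\bd^{r,k}(\ba))$ with $(\ba,\bc)$ sorted, and set
\[
a_j^{(s)}=[a_j]_s,\qquad
c_j^{(s)}=\begin{cases}c_j&\text{if }r\mid a_j+s+1,\\0&\text{otherwise,}\end{cases}\qquad
\bb^{(s)}=\bc^{(s)}+\bd^{1,[k]_s}(\ba^{(s)}).
\]
Then $\sum_s\ba^{(s)}=\ba$ and $\sum_s\bc^{(s)}=\bc$. Applying \eqref{eq:hermite} to $(u,v)=(k,a_j)$ and to $(u,v)=(r+a_i,a_j)$, and using $[r+a_i]_s=1+[a_i]_s$, gives $\sum_s\bd^{1,[k]_s}(\ba^{(s)})=\bd^{r,k}(\ba)$. So the sum is the given point.

By \eqref{eq:sorted}, it remains to see that $(\ba^{(s)},\bc^{(s)})$ is sorted. The vector $\ba^{(s)}$ is nondecreasing. Suppose that $a_j^{(s)}=a_{j+1}^{(s)}$ and $c_j^{(s)}\ne0$. Then $[a_j+1]_s>[a_j]_s$, which forces $a_{j+1}=a_j$. Thus $c_{j+1}^{(s)}=c_{j+1}\ge c_j=c_j^{(s)}$.
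\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
For each $(\ba,\bb)\in\CP(r,k)$ we exhibit a bihomogeneous $f_{\ba,\bb}\in W_{r,k}$ with $\nu(f_{\ba,\bb})=(\ba,\bb)$. Note that (P3) gives $a_j+b_j\ge k$.

If $r=0$, the pairs $(a_j,b_j)$ are lexicographically nondecreasing, and we take the sum of the $S_n$-orbit of $\prod_j x_j^{a_j}y_j^{b_j}$. If $r=1$, the pairs are strictly increasing, and we take $\Delta_S$, where $S$ is the set of these pairs. If $r>1$, we take the product of the determinants attached to the $r$ summands in Lemma \ref{lem:lower}. It lies in the right side of \eqref{eq:product}, which is contained in $W_{r,k}$ because $\sum_s[k]_s=k$.

Together with Lemma \ref{lem:upper}, this proves the first assertion. The $f_{\ba,\bb}$ are linearly independent, since their trailing terms differ. They also span the graded space $W_{r,k}$. Indeed, given a homogeneous $f\ne0$ in $W_{r,k}$, subtracting a suitable multiple of $f_{\nu(f)}$ either gives zero or increases $\nu$, and there are only finitely many monomials of a given degree. This proves \eqref{eq:product}.
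\end{proof}

\begin{example}
Let $n=r=2$, $k=1$ and $\ba=(0,1)$. Then $\bd^{2,1}(\ba)=(1,1)$, and for $b_1,b_2\ge1$ the construction gives
\[
f_{\ba,\bb}=\bigl(y_2^{b_2}-y_1^{b_2}\bigr)\bigl(x_2y_1^{b_1}-x_1y_2^{b_1}\bigr)\in W_{1,0}W_{1,1}.
\]
The coefficient of $x_2$ is divisible by $D=y_1(y_2-y_1)$, and the trailing term is $x_2y_1^{b_1}y_2^{b_2}$.
\end{example}

\section{Global Sections}

\subsection{Sections and bases}

We now combine the two previous sections.

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Put $r=m+k$. If $r>0$, then $[k]_s=0$ for $s<m$ and $[k]_s=1$ for $s\ge m$, so \eqref{eq:product} reads $W_{r,k}=(W_{1,0})^m(W_{1,1})^k$. By Lemma \ref{lem:det}, which also covers $r=0$, the space $W_{r,k}$ generates $\CL_{r,k}$. Proposition \ref{prop:lines} now gives
\begin{equation}\label{eq:centered}
H^0(X,\CO(m,k))=W_{r,k}.
\end{equation}

By \eqref{eq:translate}, the sections on $\Hilb^{n,n+1}(\C^2)$ form the space $W_{r,k}[x,y]$, written in coordinates centered at the extra point. In the original coordinates this is $\phi(W_{r,k}[x,y])$, where $\phi$ is the $\C[x,y]$-algebra automorphism $x_i\mapsto x_i-x$, $y_i\mapsto y_i-y$ of $R[x,y]$. The $\fp_j$ are monomial ideals in disjoint sets of variables, so $\bigcap_j\fp_j^k=(\bigcap_j\fp_j)^k$, and $\phi$ takes this ideal of $R[x,y]$ to $I^k$. Also, $\phi$ preserves each $\fp_{ij}$ and commutes with $S_n$. Hence the sections form the $\sgn(r)$-component of
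\[
\bigcap_{i<j}\fp_{ij}^r\cap I^k.
\]
This ideal contains $J^r\cap I^k$. Conversely, every section lies in $J^r$, since $W_{r,k}\subseteq J^r$ by \eqref{eq:product} and $\phi(J)=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trailing}]
The sections are the polynomials $g=\sum_{a,b\ge0}x^ay^b\phi(f^{a,b})$ with $f^{a,b}\in W_{m+k,k}$. We have $\phi(f)\equiv f$ modulo $(x,y)$. So if $(a,b)$ is the lexicographically smallest pair with $f^{a,b}\ne0$, then $\nu(g)=(a,b,\nu(f^{a,b}))$. Now apply Theorem \ref{thm:W}.
\end{proof}

\subsection{Newton-Okounkov bodies}

As in \cite{KK,LM}, the Newton-Okounkov body of a line bundle $L$ is the closed convex hull of the points $\nu(g)/N$, where $N\ge1$ and $g$ is a nonzero section of $L^{\otimes N}$. We include the short deduction of Corollary \ref{cor:NO}, which is that of \cite{CGOT}.

\begin{proof}[Proof of Corollary \ref{cor:NO}]
Put $r=m+k$. The polynomials $x^ay^b\phi(f_{\ba,\bb})$ form a bihomogeneous basis of the sections, which gives the Hilbert series.

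The function $d_j^{r,k}(\ba)$ is convex in $\ba$ and positively homogeneous in $(r,k,\ba)$. Thus $\Delta(r,k)$ is closed and convex, and contains $\frac1N\CP(Nr,Nk)$ for every $N$. It has nonempty interior, so its rational interior points are dense in it. Such a point has $a_1<\dots<a_n$, so (P2) is vacuous, and the point lies in $\frac1N\CP(Nr,Nk)$ once $N$ clears its denominators. The claim follows from Theorem \ref{thm:trailing}.
\end{proof}

\subsection{The blowup}

Finally, we treat arbitrary integers $m,k$ and the variety $Y=\Hilb^n(\Bl_0\C^2)$. On $Y$ we put $\CL_{r,k}=\CO(r)\otimes\CO(-kE)_n$.

The variety $Y$ is reduced, irreducible and proper over $\Sym^n\C^2$, and there is an evident dominant map $F\to Y$. Since $\CO(E)$ is canonically trivial away from $E$, evaluation trivializes the pullback of $\CL_{r,k}$ as in Section \ref{sec:setup}. So \eqref{eq:embed} and Proposition \ref{prop:lines}, whose proofs used nothing else, hold for $Y$. The following replaces Lemma \ref{lem:det}.

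\begin{lemma}\label{lem:detY}
On $Y$, the space $W_{1,l}$ generates $\CL_{1,l}$ for $l\ge n-1$.
\end{lemma}

\begin{proof}
For a line bundle $L$ on the surface, the bundle with fiber $H^0(Z,L|_Z)$ at $Z\in Y$ has determinant $\CO(1)\otimes L_n$; see \cite[Section 5]{EGL}. This isomorphism respects our trivializations up to a constant, because all units on $F$ are constant. Take $L=\CO(-lE)$. Monomials of degree at least $l$ are sections of $L$, and their wedge products are the determinants spanning $W_{1,l}$.

It remains to show that $(x,y)^l\to H^0(Z,L|_Z)$ is onto for every $Z$. After a linear change of $x,y$, the scheme $Z$ lies in the chart with coordinates $x$ and $y/x$, on which $x^l$ generates $L$. The space $x^{-l}(x,y)^l$ contains all polynomials of degree at most $l$ in these coordinates. Those of degree at most $n-1$ already span $\CO_Z$, since the image of the polynomials of degree at most $d$ grows strictly with $d$ until it is all of $\CO_Z$.
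\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We have $W_{r,0}=A^r$, by \eqref{eq:product} for $r>0$ and by definition for $r\le0$. Thus the space of polynomials in the theorem is $W_{m+k,k}$. We must show that $H^0(\CL_{r,k})=W_{r,k}$ on both $X$ and $Y$, for all $r,k\in\Z$.

Put $e=0$ for $X$ and $e=n-1$ for $Y$. Suppose first that $(r,k)$ lies in the cone
\[
r>0,\qquad er\le k\le(e+1)r.
\]
Then every $[k]_s$ is $e$ or $e+1$. By \eqref{eq:product} and Lemma \ref{lem:det} or \ref{lem:detY}, the space $W_{r,k}$ generates $\CL_{r,k}$, and Proposition \ref{prop:lines} applies.

For arbitrary $(r,k)$, take $(r',k')=N(2,2e+1)$ with $N$ so large that both $(r',k')$ and $(r+r',k+k')$ lie in the cone. Let $f\in W_{r,k}$. For each $g\in W_{r',k'}$, the product $fg$ is a section of $\CL_{r+r',k+k'}$, so $(fg)/g$ is a section of $\CL_{r,k}$ on the open set where the section $g$ is nonzero. These open sets cover the variety. The local sections all pull back to $f$ on $F$, so they glue.

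Conversely, let $f$ be a section of $\CL_{r,k}$, and take $g=\prod_jx_j^{k'}\prod_{i<j}(x_i-x_j)^{r'}\in W_{r',k'}$. Then $fg$ is a section of $\CL_{r+r',k+k'}$, so it lies in $W_{r+r',k+k'}$. Since $g$ vanishes to order exactly $r'$ along $p_i=p_j$ and exactly $k'$ along $p_j=0$, we get $f\in W_{r,k}$.
\end{proof}

\begin{remark}
Thus \eqref{eq:centered} holds for all $m,k\in\Z$, and the rest of the proof of Theorem \ref{thm:sections} applies to all integers as well. Formula \eqref{eq:product} then says that, for $r>0$ and $k\ge0$, the sections of $\CL_{r,k}$ are spanned by products of sections of the bundles $\CL_{1,[k]_s}$. This recovers the surjectivity of the multiplication maps proved in \cite[Section 4.1]{CGOT} and refined in \cite[Section 3]{CGOT2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{C} I. Cavey, \emph{Effective divisors and Newton-Okounkov bodies of Hilbert schemes of points on toric surfaces}, arXiv:2203.02843.

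\bibitem{CGOT} I. Cavey, E. Gorsky, A. Oblomkov, J. P. Turner, \emph{Newton-Okounkov bodies for nested Hilbert schemes}, arXiv:2510.07420.

\bibitem{CGOT2} I. Cavey, E. Gorsky, A. Oblomkov, J. P. Turner, \emph{Wall-crossing for Hilbert schemes}, arXiv:2607.05624.

\bibitem{Cheah} J. Cheah, \emph{Cellular decompositions for nested Hilbert schemes of points}, Pacific J. Math. \textbf{183} (1998), 39--90.

\bibitem{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem{F} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{GKO} E. Gorsky, O. Kivinen, A. Oblomkov, \emph{The affine Springer fiber--sheaf correspondence}, arXiv:2204.00303.

\bibitem{Hqt} M. Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

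\bibitem{H} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{KK} K. Kaveh, A. G. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\end{thebibliography}

\end{document}
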